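\documentclass[reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{ON THE COST OF TRANSPARENT BOUNDARY CONDITIONS FOR THE NONLINEAR SHALLOW WATER EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Characteristic boundary conditions are exactly transparent for smooth solutions of the one-dimensional shallow water equations. We ask how much storage is needed to approach transparency for other nonlinear systems. For the two-dimensional shallow water equations, with a subcritical outflow boundary $T$ wavelengths long and an integration over $T$ periods, we prove that every boundary treatment storing fewer than $cT^2$ numbers makes, on some small smooth solution, an error comparable to the amplitude of that solution. Thus the polylogarithmic boundary conditions and layers of the linear theory have no uniformly accurate nonlinear counterpart. In one space variable we prove a dichotomy: either the outgoing eigenspaces are involutive and exact local conditions exist, or storage proportional to $T$ is necessary. The two-layer shallow water equations and the subsonic Euler equations are of the second kind. Both exponents are sharp; in two dimensions, the Galerkin method on an enlarged domain is nearly optimal.
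\end{abstract}
\maketitle

\section{Introduction}
Our subject is the use of artificial boundaries for the \emph{shallow water equations}
\begin{equation}\label{sw}
\eta_t+\dv((1+\eta)u)=0,\qquad u_t+\nabla\eta+u\cdot\nabla u=0,
\end{equation}
in one or two space variables, and for related quasilinear hyperbolic systems. Here $1+\eta>0$ is the nondimensional depth and $u$ is the horizontal velocity. The fluid fills the whole space and is initially a uniform stream $(\eta_0,u_0)$. It is disturbed, and is to be computed, only in a bounded region $\Omega$. A boundary condition is \emph{transparent} if the solution that it selects is the restriction to $\Omega$ of the solution in the whole space.

In one space variable the Riemann invariants $u\pm2\sqrt{1+\eta}$ are transported with speeds $u\pm\sqrt{1+\eta}$. If $\Omega=[-L,0]$ and the flow is smooth and subcritical, the invariant that enters through each endpoint keeps its undisturbed value. Hence the \emph{characteristic boundary conditions}
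\begin{equation}\label{cbc}
u+2\sqrt{1+\eta}=u_0+2\sqrt{1+\eta_0}\ \text{ at }x=-L,\qquad
u-2\sqrt{1+\eta}=u_0-2\sqrt{1+\eta_0}\ \text{ at }x=0
\end{equation}
are transparent. They were used by Nycander \emph{et al.}, \cite{nmf}, and the resulting problem was shown to be well posed by Petcu \& Temam, \cite{pt}. Antonopoulos \& Dougalis, \cite{ad}, whose paper is our starting point, proved error estimates for its Galerkin discretization and found the discrete conditions to be practically transparent. For two-layer flows, analogs of \eqref{cbc} were obtained in \cite{nmf}, \cite{bpstt} only after the barotropic and baroclinic modes had been approximately decoupled.

For general nonlinear systems, Hedstrom, \cite{he}, and Thompson, \cite{th}, proposed local conditions that do not reflect simple waves; see also \cite{psg}. In several dimensions exact local conditions are not to be expected even for linear problems, cf. \cite{ds}, \cite{gls}. There, however, the difficulty has been overcome with auxiliary variables. For the wave equation and the linearized Euler equations, the number of such variables needed per boundary point grows only polylogarithmically with the final time and the inverse tolerance, \cite{agh}, \cite{hw}, \cite{hbgs}. Perfectly matched layers, \cite{be}, serve the same purpose. It has long been hoped that something comparable exists for nonlinear problems, cf. the reviews of Hagstrom, \cite{ha}, and Colonius, \cite{co}. Layers for the nonlinear Euler equations are in use, but they are not perfectly matched, \cite{llh}. It is known that waves may be generated outside $\Omega$ and return, \cite{th}, \cite{hh}. We know of no earlier result that bounds from below the size of a boundary treatment able to account for them in these systems. In this paper we prove such bounds, and show that one can do essentially no better than to enlarge the domain.

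In section 2 we define a \emph{truncation of size $N$}. It is any procedure that summarizes the past by $N$ numbers. It is given the exact solution in $\Omega$ free of charge, and it may be nonlinear, nonlocal and arbitrarily expensive. We let $E(N)$ be the least error of such a procedure for solutions of amplitude $\delta$ and wavelength of order one, over a time $T$.

Section 3 treats strictly hyperbolic systems in one space variable. If the outgoing eigenspaces are involutive, there are exact conditions like \eqref{cbc}. If they are not, $E(N)$ is comparable to $\delta^2T$ for all $N\le cT$ and $\delta T\le c$ (Theorem \ref{t1}). The relative error is then of order one before any wave breaks. We verify that the two-layer equations at rest are of this kind for all depths and density ratios.

Section 4 contains our main result, Theorem \ref{t2}. For \eqref{sw} in two dimensions, with a subcritical outflow boundary of length $T$,
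\[
E(N)\ge c\,\delta^2T^{3/2}(\log T)^{-1/2}\qquad\text{if }\ N\le cT^2,\quad \delta\le T^{-3/2}(\log T)^{1/2}.
\]
At the upper end of this range of $\delta$ the bound reads $E(N)\ge c\delta$. So the storage must be proportional to the \emph{area} of the exterior domain of dependence, and not to the length of the boundary. After rescaling, this concerns the unit square, unit time, and waves of length $\lambda=1/T$ that tend to zero in $C^1$: the boundary treatment needs $c\lambda^{-2}$ variables, which is of the order of the interior grid. The same holds for isentropic gas dynamics.

In section 5 we show that the Galerkin method on an enlarged domain attains the exponent 2 up to an arbitrarily small loss. We also show that, for random data, a small truncation misses a fixed fraction of the returning wave. The two-dimensional bounds use vorticity and a nonzero outflow. We make no claim about irrotational flows, or about solutions with bores.

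The mechanism is an echo. Slow waves leave $\Omega$ and carry away a large amount of information. A faster wave, emitted later, overtakes them, and the interaction sends part of this information back. The interactions themselves are classical: they are the resonances of Majda \& Rosales, \cite{mr}, and the scattering of sound by vorticity, \cite{kr}, \cite{lr}. Nonlinear interactions are used to probe an inaccessible region in the inverse problems of Kurylev \emph{et al.}, \cite{klu}. The use of Borsuk's theorem for lower bounds follows DeVore \emph{et al.}, \cite{dhm}, and the counting argument is of the type used for data streams, \cite{ams}.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and $\|\cdot\|_k$, $\|\cdot\|_{k,\infty}$, $\|\cdot\|_\infty$ for the norms of $H^k$, $W^{k,\infty}$, $L^\infty$ in the space variables. In $L^pX$ the first norm is taken in time. The Euclidean norm is $|\cdot|$, and $\hat g(\xi)=\int e^{-i\xi\cdot y}g(y)\,dy$. The positive constants $c$, $C$ are independent of $T$, $L$, $\delta$, $N$ and the mesh size; they may depend on the system and on the number of derivatives being estimated.

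\section{Truncations of finite size}
Let $d=1$ or $2$, and let $U_0$ be a constant state. We consider
\begin{equation}\label{gen}
U_t+\sum_{l=1}^dA_l(U)\partial_lU=f\quad\text{in }\R^d\times[0,T],\qquad U(\cdot,0)=U_0 .
\end{equation}
The computational domain is $\Omega=[-L,0]$ if $d=1$ and $\Omega=[-L,0]\times[-T/2,T/2]$ if $d=2$, where $1\le L\le T$. Fix an integer $s\ge2$. Let $\mc F=\mc F(T,\delta)$ be the set of smooth $f$, vanishing for $x\notin\Omega$, for which \eqref{gen} has a smooth solution and all derivatives in $(x,t)$ of $f$ and $U-U_0$, of orders $0$ to $s$, are bounded by $\delta$.

A \emph{truncation of size $N$ at the time $t_*$} is a pair of maps $(Z,\Psi)$. The first assigns to the past forcing $f|_{t\le t_*}$, $f\in\mc F$, a state $Z$. We require either that $Z$ take at most $2^N$ values, or that it take values in $\R^N$ and be continuous for the $C^\infty$ topology. The second map is arbitrary, and produces an approximation
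\[
\Psi\bigl(Z,\ U(t_*)|_\Omega,\ f|_{t\ge t_*}\bigr)
\]
of $U(T)$ on $\Omega$. We put
\[
E(N)=\sup_{0<t_*<T}\ \inf_{(Z,\Psi)}\ \sup_{f\in\mc F}\ \sup_{x\in\Omega}|U(x,T)-\Psi(x)| .
\]
The trivial choice $\Psi=U_0$ has error at most $\delta$.

The lower bounds of Theorems \ref{t1} and \ref{t2} will be proved for all $t_*$ in an interval of length $cT$, and they also hold for the error in $L^2(\Omega)$. They apply to numerical methods as follows.

(a) A time-stepping scheme that reads $f$ as it advances, and stores $N$ numbers in all, is a truncation of size $N$.

(b) Suppose that a model consists of a field $\widetilde U$ on $\Omega$ and $N$ auxiliary variables. Suppose also that it is stable, in the sense that replacing $\widetilde U(t_*)$ by $U(t_*)|_\Omega$ changes $\widetilde U(T)$ by at most $K\|U(t_*)-\widetilde U(t_*)\|$, with norms in $L^2(\Omega)$. The restarted model is a truncation. Hence, for the worst $f$, $\max_t\|U-\widetilde U\|$ is at least $1/(1+K)$ times our lower bound.

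(c) For a stable, undiscretized absorbing layer, we restart the fields in the layer from rest as well, and use $N=0$. Then either the error, or the field left in the layer at $t_*$, is at least a multiple of our bound. In our examples $t_*$ may be taken a time $cT$ after $\Omega$ has returned to the state $U_0$. In this sense a stable layer cannot be both perfectly matched and absorbing.

We shall use Talagrand's inequality, \cite{ta}, \cite[Theorem 2.1.13]{tao}: if $z$ has independent coordinates in $[-1,1]$, and $\Phi$ is convex with Euclidean Lipschitz constant $1$, then
\begin{equation}\label{tal}
\Pr\bigl(|\Phi(z)-\E\Phi(z)|>\lambda\bigr)\le Ce^{-c\lambda^2},
\end{equation}
with absolute constants. Call a random vector \emph{balanced} if its coordinates are independent, identically distributed, symmetric, and lie in $[-1,1]$.

\begin{lemma}\label{coll}
Let $\Gamma$ be an $M\times M$ matrix with $z\cdot\Gamma z\ge|z|^2$ and $|\Gamma z|\le\Lambda|z|$ for all $z$. Let $\mc A\subset[-1,1]^M$ be a closed set that contains each balanced vector with probability at least $9/10$. There is $c=c(\Lambda)>0$ with the following property. If $M\ge1/c$, $N\le cM$, and $Z$ is a map on $[-1,1]^M$ that takes at most $2^N$ values or is continuous into $\R^N$, then there are $a,a'\in[-1,1]^M$ and $b\in\mc A$ such that
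\[
Z(a)=Z(a'),\qquad (a-a')\cdot\Gamma b\ge M/4 .
\]
\end{lemma}
\begin{proof}
Put $\Phi(z)=\max_{b\in\mc A}z\cdot\Gamma b$. This function is convex and positively homogeneous, with Lipschitz constant $\Lambda\sqrt M$. It is nonnegative, because the zero vector is balanced and so belongs to $\mc A$. If $z$ is balanced and $\E z_1^2\ge2/5$, then $\E\Phi(z)\ge\E(|z|^2\mathbf 1_{z\in\mc A})\ge3M/10$. By \eqref{tal},
\begin{equation}\label{small}
\Pr(\Phi(z)<M/4)\le Ce^{-c_1M},\qquad c_1=c_1(\Lambda)>0 .
\end{equation}

Suppose that $Z$ takes at most $2^N$ values. Let $a,a'$ be independent and uniform on $\{\pm1\}^M$. Then $Z(a)=Z(a')$ with probability at least $2^{-N}$, while \eqref{small} applies to $z=(a-a')/2$. For $c$ small, some pair has $Z(a)=Z(a')$ and $\Phi(a-a')\ge M/2$.

Suppose that $Z$ is continuous. Let $G$ be an $M\times(N+1)$ matrix of independent standard Gaussian variables. For $\omega$ in the unit sphere $S^N$, put $a(\omega)=\sin(G\omega)$, coordinate by coordinate. Each $a(\omega)$ is balanced, with coordinates of variance $(1-e^{-2})/2>2/5$. The operator norm of $G$ has mean at most $2\sqrt M$, so it is at most $3\sqrt M$ with probability at least $1/3$. The sphere has a $(24\Lambda)^{-1}$-net with at most $(72\Lambda)^{N+1}$ points. By \eqref{small}, for $c$ small there is a $G$ of norm at most $3\sqrt M$ such that $\Phi(a(\omega))\ge M/4$ on the net. Then $\Phi(a(\omega))\ge M/8$ on all of $S^N$. The Borsuk--Ulam theorem gives an $\omega$ with $Z(a(\omega))=Z(a(-\omega))$. Since $a(-\omega)=-a(\omega)$, we may take $a=a(\omega)$, $a'=-a$.
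\end{proof}

\section{Truncation of systems in one space variable}
Here \eqref{gen} takes the form
\begin{equation}\label{one}
U_t+A(U)U_x=f,\qquad U\in\R^n .
\end{equation}
We assume that $A$ is smooth near $U_0$, with eigenvalues
\begin{equation}\tag{H}
\lambda_1<\dots<\lambda_q<0<\lambda_{q+1}<\dots<\lambda_n .
\end{equation}
Let $r_l$, $\ell_l$ be dual bases of right and left eigenvectors. The outgoing eigenspaces at $x=0$ and at $x=-L$ are, respectively,
\[
\mc D_+=\operatorname{span}\{r_{q+1},\dots,r_n\},\qquad \mc D_-=\operatorname{span}\{r_1,\dots,r_q\}.
\]
With $[r_j,r_k]=Dr_k\,r_j-Dr_j\,r_k$, the distribution $\mc D_+$ fails to be involutive at $U_0$ precisely when
\begin{equation}\tag{N}\label{N}
\gamma:=\ell_i[r_j,r_k](U_0)\ne0\quad\text{for some }i\le q<j<k .
\end{equation}
The two possibilities are described by the following result.

\begin{theorem}\label{t1}
{\rm(i)} Suppose that $\mc D_+$ and $\mc D_-$ are involutive near $U_0$. Then there are smooth maps $I_+$, $I_-$ into $\R^q$, $\R^{n-q}$ such that, for small $\delta$ and all $T$, the conditions
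\begin{equation}\label{exact}
I_+(U(0,t))=I_+(U_0),\qquad I_-(U(-L,t))=I_-(U_0)
\end{equation}
are transparent on $\mc F$. In particular $E(0)=0$.

{\rm(ii)} Suppose that $\mc D_+$ or $\mc D_-$ is not involutive at $U_0$. Then, for $T\ge C$ and $\delta T\le c$,
\[
c\,\delta^2T\le E(N)\le C\delta^2T\quad\text{if }N\le cT,\qquad\qquad E(N)\le C\delta T/N\quad\text{if }N\ge T .
\]
\end{theorem}

The states $U_0$ to which neither part applies form the boundary of an open set, and so are nowhere dense. For $\delta=c/T$, part (ii) says that storage of order $T$ is necessary and sufficient for a fixed small relative error.

\begin{proof}
We take $U_0=0$ and put $A_0=A(0)$.

(i) By the Frobenius theorem there are submersions $I_\pm$ with $\ker DI_\pm=\mc D_\pm$. As $\mc D_+$ is invariant under $A$, we have $DI_+A=B\,DI_+$, where $B(U)$ has the eigenvalues $\lambda_1,\dots,\lambda_q$. In $x\ge0$ the function $z=I_+(U)-I_+(0)$ solves $z_t+B(U)z_x=0$, with zero initial data. All backward characteristics of this system stay in $x\ge0$, so $z=0$ there. The same argument applies in $x\le-L$. Thus $U$ satisfies \eqref{exact}. These conditions can be solved for the incoming characteristic variables, so the initial-boundary-value problem in $\Omega$ has at most one small $C^1$ solution, \cite{ly}.

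(ii) \emph{Upper bounds.} Let $U^{\rm lin}$ solve $U^{\rm lin}_t+A_0U^{\rm lin}_x=f$ with zero data. For $f\in\mc F$, integration along the characteristics of $A_0$ gives
\begin{equation}\label{lin}
\|U-U^{\rm lin}\|_{1,\infty}\le CT\sup_t\|(A(U)-A_0)U_x\|_{1,\infty}\le C\delta^2T .
\end{equation}
Outside $\Omega$, $U^{\rm lin}$ has no incoming components. Hence solving the linear system from the data $U(t_*)|_\Omega$, extended by zero, gives $E(0)\le C\delta^2T$.

For $N\ge T$, let $Z$ consist of the values of $U(t_*)$ at $\lfloor N/n\rfloor$ equally spaced points of an interval of length $CT$ that contains its support. Let $\Psi$ be the final value of any solution, with forcing in $\mc F$, that is consistent with the given information. Two such solutions $U,U'$ differ by at most $C\delta T/N$ at $t_*$. Afterwards the derivative of $\ell_l(U)(U-U')$ along the $l$-characteristics of $U$ is at most $C\delta|U-U'|$. Gronwall's inequality gives $E(N)\le C\delta T/N$.

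\emph{Construction of the data.} By reflection we may assume \eqref{N}. We replace $T$ by $2T$ and shift the time interval to $[-T,T]$. Eigenvalues and eigenvectors without an argument are evaluated at $0$. Consider the line
\[
\mc X:\quad x=\lambda_i(t-T),\quad -T\le t\le T,
\]
which lies in $x\ge0$ and ends at $(0,T)$. It meets $x=\lambda_jt$ at the time $t_1=-\lambda_iT/(\lambda_j-\lambda_i)\in(0,T)$. For $l=j,k$ put
\[
\theta_l(x,t)=\frac{x-\lambda_jt_1-\lambda_l(t-t_1)}{\lambda_i-\lambda_l}.
\]
Both functions equal $t-t_1$ on $\mc X$. The line $\theta_j=0$ crosses $x=0$ at $t=0$, and $\theta_k=0$ crosses it at $t_2=t_1(1-\lambda_j/\lambda_k)\in(0,t_1)$.

Fix $\phi\in C_c^\infty(0,1)$ with $\int\phi'^2=1$. Let $M=\lfloor\kappa T\rfloor$, with $\kappa$ a small constant, and for $a,b\in[-1,1]^M$ put
\[
\alpha(\theta)=\sum_{m=1}^Ma_m\phi'(\theta-m),\qquad \beta(\theta)=\sum_{m=1}^Mb_m\phi(\theta-m),\qquad\text{so that}\quad\int\alpha\beta'=a\cdot b .
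\]
Let $\Xi$ be the integral curve of $r_j(U)$ with $\Xi(0)=0$. Let $\sigma$ solve $\sigma_t+\lambda_j(\Xi(\sigma))\sigma_x=0$, with $\sigma=\delta\alpha(\theta_j)$ at $t=0$. For $\delta T\le c$ the method of characteristics shows that $\sigma$ is smooth, with derivatives $O(\delta)$, that it vanishes outside $0\le\theta_j\le M+1$, and that $\sigma=\delta\alpha(\theta_j)+O(\delta^2T)$ in $C^2$. The simple wave $V=\Xi(\sigma)$ solves \eqref{one} with $f=0$.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Put $f=f^a+g^b$, where
\[
f^a=(\chi V)_t+A(\chi V)(\chi V)_x,\qquad g^b=\delta\lambda_k\chi'\beta(\theta_k)r_k,\qquad \chi=\chi(x).
\]
Both terms vanish for $x\notin[-1,0]$. If $\kappa$ is small and $T$ is large, $f^a$ is supported in $|t|<t_2/4$, $g^b$ is supported in $t>3t_2/4$, and $t_1+M+1<T$. Let $t_*\in[t_2/4,3t_2/4]$. Then $U=\chi V$ for $t\le t_*$, and so $U(t_*)=0$ in $\Omega$. The past forcing depends only on $a$, and continuously so. The future forcing depends only on $b$.

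To continue the solution up to $T$ we argue as in John, \cite{jo}. Let $\mc M(t)=\sup_{\tau\le t}\|U(\tau)\|_{s,\infty}$. While $\mc M$ is small, each $w=\ell_l(U)\partial_x^\nu U$, $0\le\nu\le s$, satisfies
\[
w_t+\lambda_l(U)w_x=\ell_l(U)\partial_x^\nu f+O\bigl((\mc M+\delta)\mc M\bigr).
\]
Every characteristic spends a bounded time in $[-1,0]$. Hence $\mc M\le C\delta+CT(\mc M+\delta)\mc M$, and $\mc M\le C\delta$ by continuity if $\delta T\le c$. The time derivatives are bounded by means of \eqref{one}. Thus $f\in\mc F(T,C\delta)$, and the factor $C$ is removed by renaming $\delta$.

\emph{The echo.} Let $U^0=\delta\chi\,(\alpha(\theta_j)r_j+\beta(\theta_k)r_k)$. The difference $U^0_t+A_0U^0_x-f$ is $O(\delta^2T)$ in $C^1$ and vanishes for $x\notin[-1,0]$. Together with \eqref{lin}, this gives
\begin{equation}\label{first}
\|U-U^0\|_{1,\infty}\le C\delta^2T .
\end{equation}
Integrating $\ell_iU$ along $\mc X$, where $f=0$ and $\chi=1$, we obtain
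\[
\ell_iU(0,T)=-\int_{\mc X}\ell_i(A(U)-A_0)U_x\,dt=-\int_{\mc X}\ell_i(DA(0)U^0)U^0_x\,dt+O(\delta^3T^2).
\]
The terms in $\alpha\alpha'$ and $\beta\beta'$ integrate to zero. Differentiation of $Ar_k=\lambda_kr_k$ in the direction $r_j$ gives
\begin{equation}\label{coef}
\ell_i(DA\,r_j)r_k=(\lambda_k-\lambda_i)\,\ell_iDr_k\,r_j ,
\end{equation}
and likewise with $j$ and $k$ interchanged. Since $\partial_x\theta_l=1/(\lambda_i-\lambda_l)$, the mixed terms contribute $\delta^2\bigl(\ell_iDr_k\,r_j\int\alpha\beta'+\ell_iDr_j\,r_k\int\alpha'\beta\bigr)$. Therefore
\begin{equation}\label{echo1}
\ell_iU(0,T)=\gamma\delta^2\,a\cdot b+O(\delta^3T^2).
\end{equation}

Given a truncation of size $N\le cT$, apply Lemma \ref{coll} to $a\mapsto Z(f^a)$, with $\Gamma$ the identity and $\mc A=[-1,1]^M$. The solutions $U,U'$ belonging to $(a,b)$ and $(a',b)$ give the same arguments to $\Psi$. But by \eqref{echo1},
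\[
|\ell_i(U-U')(0,T)|\ge|\gamma|\delta^2M/4-C\delta^3T^2\ge c\,\delta^2T .
\]
So the error for one of them is at least $c\delta^2T$. By \eqref{first}, $(U-U')_x=O(\delta^2T)$ in $\Omega$ at $t=T$, and hence the bound holds in $L^2(\Omega)$ too.
\end{proof}

For \eqref{sw} each of $\mc D_\pm$ has dimension $0$, $1$ or $n=2$. So part (i) applies, and in the subcritical case \eqref{exact} is \eqref{cbc}.

Consider next the \emph{two-layer equations} $U_t+F(U)_x=0$, with density ratio $0<\varrho<1$:
\[
U=(h_1,h_2,u_1,u_2),\qquad F=\bigl(h_1u_1,\ h_2u_2,\ \tfrac12u_1^2+h_1+h_2,\ \tfrac12u_2^2+\varrho h_1+h_2\bigr).
\]
Let $U_0=(H_1,H_2,0,0)$ with $H_1,H_2>0$. The squares of the speeds are the two distinct positive eigenvalues of $\bigl(\begin{smallmatrix}H_1&H_2\\ \varrho H_1&H_2\end{smallmatrix}\bigr)$. If $v$ is an eigenvector of this matrix for $\lambda^2$, then, up to normalization,
\[
r=(H_1v_1/\lambda,\ H_2v_2/\lambda,\ v_1,\ v_2),\qquad \ell=(\varrho v_1,\ v_2,\ \varrho H_1v_1/\lambda,\ H_2v_2/\lambda).
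\]
By \eqref{coef}, $\gamma$ is a nonzero multiple of
\[
\ell_iD^2F(r_j,r_k)=\bigl(\lambda_i^{-1}+\lambda_j^{-1}+\lambda_k^{-1}\bigr)\bigl(\varrho H_1v_1^iv_1^jv_1^k+H_2v_2^iv_2^jv_2^k\bigr).
\]
Take $(i,j,k)=(2,3,4)$. Then $\lambda_2=-\lambda_3$ and $v^2=v^3$, while the barotropic vector $v^4$ has positive entries. The expression is positive, so \eqref{N} holds at every state of rest and, by continuity, for weak currents. The decoupling made in \cite{nmf}, \cite{bpstt} therefore cannot be removed by a better choice of local conditions.

For the \emph{Euler equations} with $0<u<c_s$, where $c_s$ is the speed of sound, use pressure $p$, velocity $u$ and entropy $S$ as variables, and let $\rho$ be the density. Then $r_2=\partial_S$, $r_3=\rho c_s\partial_p+\partial_u$, and $\ell_1$ is a multiple of $dp-\rho c_s\,du$. So \eqref{N} means that $\partial_S(\rho c_s)\ne0$, which is true for an ideal gas.

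\section{Truncation of the two-dimensional subcritical shallow water equations}
We now turn to \eqref{sw} in the plane. After scaling, the uniform stream has depth $1$ and velocity $u_0e_1$, where $e_1=(1,0)$. We assume that
\begin{equation}\tag{Y}
0<u_0<1,
\end{equation}
so that the side $x_1=0$ of $\Omega$ is a subcritical outflow boundary. Our unknown is $U=(\zeta,v)$, with $\zeta=2(\sqrt{1+\eta}-1)$ and $v=u-u_0e_1$. In the moving coordinates $y=x-u_0te_1$ the forced system is
\begin{equation}\tag{SW}\label{SW}
U_t+\mc LU+Q(U,U)=f,
\end{equation}
where
\[
\mc LU=(\dv v,\nabla\zeta),\qquad Q(U,U')=\bigl(v\cdot\nabla\zeta'+\tfrac12\zeta\dv v',\ v\cdot\nabla v'+\tfrac12\zeta\nabla\zeta'\bigr).
\]
This system is symmetric hyperbolic. The domain $\Omega$ is fixed in the coordinates $x$. We shall prove:

\begin{theorem}\label{t2}
There are constants $c,C>0$, depending only on $u_0$ and $s$, such that
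\[
E(N)\ge c\,\delta^2T^{3/2}(\log T)^{-1/2}
\]
whenever $T\ge C$, $\delta\le T^{-3/2}(\log T)^{1/2}$ and $N\le cT^2$. In particular, $E(N)\ge c\delta$ if $\delta=T^{-3/2}(\log T)^{1/2}$.
\end{theorem}

As before, we replace $T$ by $2T$ and work for $|t|\le T$. Thus $\Omega=[-L,0]\times[-T,T]$ and $U(-T)=0$.

\subsection{A second-order expansion}
For $\xi\neq0$ put $r(\xi)=(1,\xi/|\xi|)$. Then $e^{i(\xi\cdot y-|\xi|t)}r(\xi)$ solves $U_t+\mc LU=0$. The unitary group $S(t)=e^{-t\mc L}$ has symbol $\Pi_0+e^{-it|\xi|}\Pi_++e^{it|\xi|}\Pi_-$, with projections that are smooth and homogeneous of degree zero. For $g\in C_c^\infty(\R^2\setminus0)$ and any $n$, stationary phase gives the standard bound
\begin{equation}\label{disp}
\Bigl|\int e^{i(\xi\cdot y\pm|\xi|t)}g(\xi)\,d\xi\Bigr|\le C(1+|t|)^{-1/2}\bigl(1+\bigl||y|-|t|\bigr|\bigr)^{-n}.
\end{equation}
Let $K_t$ be the kernel of $S(t)(1-\Delta)^{-2}$. For $T\ge1$ and $|t|\le2T$ we have
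\begin{equation}\label{ker}
\|K_t\|+\|\partial_tK_t\|\le C,\qquad \|K_t\|_{L^1}\le CT^{1/2},\qquad \|K_t\|_{L^{4/3}}\le CT^{1/4}.
\end{equation}
The first bound follows from Plancherel's theorem. For the second, decompose dyadically in $\xi$. The part $|\xi|\le1/T$ has bounded $L^1$ norm by scaling, because the full symbol is a smooth function of $t\xi$. By \eqref{disp} and scaling, the part $|\xi|\sim\lambda\ge1/T$ has $L^1$ norm at most $C(\lambda T)^{1/2}(1+\lambda)^{-4}$, and we sum over $\lambda$. The third bound follows by interpolation.

We also use the local smoothing theorem of Guth, Wang \& Zhang, \cite[Theorem 1.2]{gwz}: for every $\alpha>0$, solutions of $w_{tt}=\Delta w$ in the plane satisfy
\[
\|w\|_{L^4(\R^2\times[1,2])}\le C_\alpha\bigl(\|w(0)\|_{W^{\alpha,4}}+\|w_t(0)\|_{W^{\alpha-1,4}}\bigr).
\]
Fix $\alpha=1/24$. The projections $\Pi_0,\Pi_\pm$ are bounded on $L^4$. Rescaling therefore gives $\|S(t)g\|_{L^4(\R^2\times[\tau,2\tau])}\le C\tau^{1/4+\alpha}\|g\|_{W^{1,4}}$ for $\tau\ge1$. For $0\le t\le1$ we use \eqref{ker} with $T=1$. Put $\mc IG(t)=\int_{-T}^tS(t-\tau)G(\tau)\,d\tau$. Summing over dyadic $\tau$, and using the inequalities of Minkowski and H\"older, we find
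\begin{align}
\|\mc IG\|_{L^\infty H^k}&\le\|G\|_{L^1H^k},\label{I1}\\
\|\mc IG\|_{L^4W^{k,4}}&\le CT^{1/4+\alpha}\|G\|_{L^1W^{k+4,4}},\label{I2}\\
\|\mc IG\|_{L^\infty W^{k,\infty}}&\le CT\|G\|_{L^4W^{k+4,4}}.\label{I3}
\end{align}

\begin{lemma}\label{exp}
Let $\delta\le T^{-3/2+\alpha}$. Let $U^0$ be smooth, with $U^0(-T)=0$, and put
\[
F=U^0_t+\mc LU^0+Q(U^0,U^0)-f .
\]
Suppose that $U^0$ and $F$ vanish for $|y|\ge5T$, and that $\|U^0\|_{k,\infty}\le C_k\delta$ and $\|F\|_{k,\infty}\le C_k\delta^2$ for all $k$. Then, for any given $k$ and for $T$ large, \eqref{SW} has a smooth solution $U=U^0-\mc IF+R$ on $[-T,T]$, with
\[
\|R\|_k\le C\delta^3T^3,\qquad \|R\|_{k,\infty}\le C\delta^2T^{4/3}.
\]
\end{lemma}
\begin{proof}
Put $U^1=-\mc IF$ and $Y=U^0+U^1$. By \eqref{I1} and \eqref{I2}, for every $k$,
\[
\|U^1\|_{L^\infty H^k}\le C\delta^2T^2,\qquad \|U^1\|_{L^4W^{k,4}}\le C\delta^2T^{7/4+\alpha}.
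\]
By Sobolev's inequality it follows that
\[
\|Y\|_{L^1W^{k,\infty}}\le C(\delta T+\delta^2T^{5/2+\alpha})\le CT^{-1/2+3\alpha}.
\]
The remainder solves
\begin{equation}\label{rem}
R_t+\mc LR+Q(Y+R,R)+Q(R,Y)=-G_1-G_2,\qquad R(-T)=0,
\end{equation}
where $G_1=Q(U^0,U^1)+Q(U^1,U^0)$ and $G_2=Q(U^1,U^1)$. We have
\[
\|G_1\|_{L^1H^k}\le C\delta^3T^3,\qquad \|G_2\|_{L^1H^k}\le CT^{1/2}\|U^1\|^2_{L^4W^{k+1,4}}\le C\delta^4T^{4+2\alpha}\le C\delta^3T^3 .
\]
For $k\ge3$ the energy estimate for symmetric systems, cf. \cite[Ch. 2]{ma}, gives
\[
\tfrac{d}{dt}\|R\|_k\le C\bigl(\|Y\|_{k+1,\infty}+\|R\|_k\bigr)\|R\|_k+\|G_1+G_2\|_k .
\]
Since $\delta^3T^4\le T^{-1/2+3\alpha}$, Gronwall's inequality and a continuity argument show that the solution exists up to $T$ and that $\|R\|_k\le C\delta^3T^3$.

For the second bound, apply $\mc I$ to \eqref{rem}. By \eqref{I3}, $G_1$ contributes at most $C\delta^3T^{11/4+\alpha}\le C\delta^2T^{4/3}$. For the other terms we use \eqref{I1}, Sobolev's inequality, and the first bound with $k+3$ in place of $k$. They contribute at most
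\[
C\bigl(\delta^4T^{4+2\alpha}+\delta^3T^3\,T^{-1/2+3\alpha}\bigr)\le C\delta^2T^{1+4\alpha}\le C\delta^2T^{4/3}.\qedhere
\]
\end{proof}

\subsection{Vortices, pulses and their interaction}
We choose two small constants $\ve,\kappa$, depending on $u_0$, then a large constant $\sigma$, and finally take $T$ large. Let $y_1,\dots,y_M$ now denote the points of the lattice $\sigma\mathbb Z^2$ in the disc $|y|\le\kappa T$, so that $cT^2\le M\le CT^2$. Let $y_0=(-u_0T-\frac12,0)$. At $t=T$ this is the point $x=(-\frac12,0)$ of $\Omega$. Put
\[
\rho_j=|y_j-y_0|,\qquad \omega_j=(y_j-y_0)/\rho_j,\qquad t_j=T-\rho_j,\qquad \bar t=(1-u_0)T .
\]
Then $\omega_j=e_1+O(\kappa)$ and $t_j=\bar t+O(\kappa T)$. A wave that leaves $y_j$ at the time $t_j$ reaches $y_0$ at the time $T$.

Fix a radial $\phi\in C_c^\infty(|y|<1/4)$ with $\phi\ge0$, $\phi\neq0$. Then $\hat\phi$ is real and radial, and positive for $|\xi|\le3$. With $z^\perp=(-z_2,z_1)$, we define the \emph{vortices} and the \emph{test wave}
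\[
w_j=\bigl(0,\nabla^\perp\phi(y-y_j)\bigr),\qquad
\psi=\re\,(2\pi)^{-2}\!\int e^{i(\xi\cdot(y-y_0)-|\xi|(t-T))}\hat\phi(\xi)r(\xi)\,d\xi .
\]
Thus $\psi_t+\mc L\psi=0$ and $\psi(T)=(\phi(y-y_0),0)$. Let $e=(1,1)/\sqrt2$, and fix $m\in C_c^\infty(|\xi-e|<\ve/4)$ with $m\ge0$, $m\ne0$. We define the \emph{pulses}
\[
\beta(y,t)=\re\int e^{i(\xi\cdot y-|\xi|t)}m(\xi)r(\xi)\,d\xi,\qquad \beta_j=\beta(y-y_j,t-t_j),\qquad \beta^b=\sum_jb_j\beta_j .
\]
The direction $e$ is oblique because vorticity does not scatter sound straight back; see \eqref{born} below.

Integration by parts in $\xi$ shows that $\beta$ and its derivatives are $O((1+|y|+|t|)^{-n})$, for every $n$, outside the cone
\[
\mc C=\{(y,t):|y-te|<\ve(|y|+|t|)\}.
\]
Let $z=y_i-y_j$, $i\ne j$. Then $t_i-t_j=-z\cdot e_1+O(\kappa|z|)$. Also $z\cdot(z+(z\cdot e_1)e)\ge\frac34|z|^2$. Hence, for $\ve,\kappa$ small,
\begin{equation}\label{sep}
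\operatorname{dist}\bigl((y_i-y_j,\,t_i-t_j),\,\mc C\bigr)\ge c|y_i-y_j| .
\end{equation}
Furthermore, the $\beta_j$ and their derivatives are negligible on the vortices except near the time $\bar t$:
\begin{equation}\label{neg}
|\partial^\nu\beta_j(y,t)|\le C(T+|t|)^{-n}\qquad\text{if }|y|\le\kappa T+1\ \text{ and }\ t\notin[\bar t/2,T].
\end{equation}

Put $\mc B(U,U')=Q(U,U')+Q(U',U)$ and
\[
\Gamma_{ij}=-\int_\R\bigl(\mc B(w_i,\beta_j),\psi\bigr)\,dt .
\]

\begin{lemma}\label{gam}
For $\sigma$ and $T$ large, $z\cdot\Gamma z\ge cT^{-1/2}|z|^2$ and $|\Gamma z|\le CT^{-1/2}|z|$ for all $z\in\R^M$.
\end{lemma}
\begin{proof}
For fixed $y$, $\mc B(w_i,\beta_j)$ is a Schwartz function of $t$ whose frequencies have modulus in $[3/4,5/4]$. So $\Gamma_{ij}$ is unchanged if, in the definition of $\psi$, we multiply $\hat\phi$ by a radial function in $C_c^\infty(\R^2\setminus0)$ equal to $1$ on $3/4\le|\xi|\le5/4$. By \eqref{disp}, the modified test wave is bounded by
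\[
CT^{-1/2}(1+|t-t_i|)^{-n}\qquad\text{for }|y-y_i|\le1,\ t\le T .
\]
The times $t>T$ are negligible by \eqref{neg}. If $|y-y_i|\le1$ and $|t-t_i|\le c|y_i-y_j|$, then $\beta_j$ and $\nabla\beta_j$ are $O((1+|y_i-y_j|)^{-n})$, by \eqref{sep}. For the remaining $t$ they are bounded, and we use the decay of the test wave. Hence
\begin{equation}\label{off}
|\Gamma_{ij}|\le CT^{-1/2}(1+|y_i-y_j|)^{-3},
\end{equation}
with $C$ independent of $\sigma$.

We now compute the diagonal. Let $w=\nabla^\perp\phi$. Since $\dv w=0$,
\[
\mc B((0,w),(\zeta,v))=(w\cdot\nabla\zeta,\ w\cdot\nabla v+v\cdot\nabla w).
\]
Let $\xi=k\omega$ and $\xi'=k\omega'$, with unit vectors $\omega,\omega'$, and put $q=\xi'-\xi$. We have $\hat w(q)=iq^\perp\hat\phi(q)$, so that $\hat w(q)\cdot\xi'=\hat w(q)\cdot\xi=ik^2(\omega'^\perp\cdot\omega)\hat\phi(q)$. Therefore
\begin{equation}\label{born}
\begin{aligned}
\int e^{-i\xi'\cdot y}\,r(\xi')\cdot\mc B\bigl((0,w),e^{i\xi\cdot y}r(\xi)\bigr)\,dy
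&=i(\hat w\cdot\xi)(1+\omega\cdot\omega')+i(\omega\cdot q)(\hat w\cdot\omega')\\
&=-2k^2(\omega'^\perp\cdot\omega)(\omega'\cdot\omega)\,\hat\phi(q).
\end{aligned}
\end{equation}
In $\Gamma_{jj}$ move the origin to $(y_j,t_j)$, and use $\re X\,\re X'=\frac12\re(\bar XX'+XX')$. The second product has no zero frequency in $t$ and integrates to zero. In the first, the integration in $t$ makes the two wave numbers equal. By \eqref{born}, with $\xi=k\omega$,
\[
\Gamma_{jj}=\frac1{2\pi}\re\int m(\xi)k^3\hat\phi(\xi)\int_{S^1}e^{-i\rho_jk(1+\omega'\cdot\omega_j)}(\omega'^\perp\cdot\omega)(\omega'\cdot\omega)\,\hat\phi(k\omega'-\xi)\,d\omega'\,d\xi .
\]
The inner phase is stationary at $\omega'=\pm\omega_j$. The leading term from $\omega_j$ carries the factor $e^{-2i\rho_jk}$, and is $O(T^{-3/2})$ after an integration by parts in $k$. The point $-\omega_j$ gives the factor $(2\pi/(\rho_jk))^{1/2}e^{-i\pi/4}$. Thus
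\[
\Gamma_{jj}=\frac1{2\sqrt{\pi\rho_j}}\int m(\xi)k^{5/2}\hat\phi(\xi)\,\hat\phi(k\omega_j+\xi)\,(\omega_j^\perp\cdot\omega)(\omega_j\cdot\omega)\,d\xi+O(T^{-3/2}).
\]
On the support of $m$ both values of $\hat\phi$ are bounded below, and $(\omega_j^\perp\cdot\omega)(\omega_j\cdot\omega)=\frac12+O(\ve+\kappa)$. Hence $\Gamma_{jj}\ge cT^{-1/2}$, with $c$ independent of $\sigma$. By \eqref{off}, the absolute row and column sums of the off-diagonal part are at most $C\sigma^{-3}T^{-1/2}$. The lemma follows from Schur's test.
\end{proof}

A sum of $M$ pulses may focus. We show next that most sums do not. Let $\mu(y)=(1+|y|)^{-3}$. Let $\mc A$ be the closed set of those $b\in[-1,1]^M$ for which
\begin{equation}\label{adm}
(\mu*|\beta^b(\tau)|)(y)\le C_0(\log T)^{1/2},\qquad (|K_t|*\mu*|\beta^b(\tau)|)(y)\le C_0T^{1/2}
\end{equation}
whenever $|y|\le5T$, $|\tau|\le T$ and $|t|\le2T$.

\begin{lemma}\label{flat}
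If $C_0$ is a large enough constant, $\mc A$ contains each balanced vector with probability at least $9/10$.
\end{lemma}
\begin{proof}
By Plancherel's theorem,
\[
(\beta_i(\tau),\beta_j(\tau))=(2\pi)^2\re\int m^2e^{i(\xi\cdot(y_i-y_j)-|\xi|(t_i-t_j))}\,d\xi .
\]
By \eqref{sep} this is $O((1+|y_i-y_j|)^{-3})$. Hence $\|\beta^b(\tau)\|\le C|b|$ for all $b\in\R^M$. As $\beta^b$ has bounded frequencies, we also have $\|\beta^b(\tau)\|_\infty+\|\partial_\tau\beta^b(\tau)\|\le C|b|$. By duality $\sum_j|\beta_j(y,\tau)|^2\le C$, and so $\E|\beta^b(y,\tau)|\le C$ for balanced $b$.

Let $g\ge0$. The function $b\mapsto(g*|\beta^b(\tau)|)(y)$ is convex, with Lipschitz constant $C\|g\|$ and mean at most $C\|g\|_{L^1}$. By \eqref{tal}, for a suitable $C$ it exceeds
\[
C\|g\|_{L^1}+C(\log T)^{1/2}\|g\|
\]
with probability at most $T^{-9}$. Take $g=\mu$ and $g=|K_t|*\mu$, and use \eqref{ker}. This proves \eqref{adm} simultaneously at the $O(T^8)$ points of a $T^{-1}$-net of the parameters $(y,\tau,t)$, except with probability $O(T^{-1})$. The left-hand sides of \eqref{adm} have Lipschitz constant $C|b|\le CT$ in these parameters. So \eqref{adm} holds everywhere after $C_0$ is increased.
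\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Put $\delta'=\delta(\log T)^{-1/2}$ and $t_0=\bar t/4$. Let $a\in[-1,1]^M$ and $b\in\mc A$, and let $\chi$ be the cutoff function of section 3.

\emph{The past.} Regard $\phi$ as a function of the radius. For small real $\lambda$, the velocity $\lambda\nabla^\perp\phi$ and the elevation $\eta=-\lambda^2\int_{|y|}^\infty\phi'(\rho)^2\rho^{-1}d\rho$ form a smooth steady solution of \eqref{SW} with $f=0$, supported in $|y|<1/4$. Place such a vortex, with $\lambda=\delta a_j$, at each $y_j$. The supports are disjoint, so the sum $V^a$ is again a steady solution, and
\[
V^a=\delta\sum_ja_jw_j+O(\delta^2)
\]
in every $W^{k,\infty}$. Put $W^a=\chi(x_1)V^a$, where $x_1$ is the first fixed coordinate, and
\[
f^a=W^a_t+\mc LW^a+Q(W^a,W^a).
\]
The vortices meet the strip $-1\le x_1\le0$ only while $u_0|t|\le\kappa T+2$. So, for $\kappa$ small, $f^a$ is supported in $\Omega\times(-t_0/2,t_0/2)$, and $W^a(-T)=0$. For $t\ge t_0/2$ we have $W^a=V^a$, and $W^a=0$ in $\Omega$.

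\emph{The future.} Put $\Theta=\chi(t-t_0-1)\,\chi(T-1-|x_2|)$ and
\[
g^b=\Theta\,[\partial_t+\mc L,\chi(x_1)]\,\beta^b,\qquad p^b=\mc Ig^b .
\]
Then $g^b$ is supported in $\Omega\times[t_0,T]$, and $p^b$ vanishes for $|y|\ge3T$. Moreover,
\[
(\partial_t+\mc L)(\Theta\chi(x_1)\beta^b)=g^b+\chi(x_1)[\partial_t+\mc L,\Theta]\beta^b .
\]
For $t_0\le t\le T$, the cones $(y_j,t_j)+\mc C$ lie within a distance $C(\ve+\kappa)T$ of the ray $y=(t-\bar t)e$. On this ray $|x_2|\le T/\sqrt2$, and at $t=t_0$ we have $x_1=-3\bar t/(4\sqrt2)+u_0\bar t/4<-\bar t/4$. Hence, for $\ve,\kappa$ small, the last term above is supported at a distance $cT$ from the cones, and it is $O(T^{-n})$ in $L^1H^k$. By \eqref{I1},
\begin{equation}\label{cut}
\|p^b-\Theta\chi(x_1)\beta^b\|_k\le CT^{-n}\qquad\text{for all }k,n .
\end{equation}
Since $\beta^b$ has bounded frequencies, it is its own convolution with a Schwartz function. Each of its derivatives is therefore bounded by $C\mu*|\beta^b|$. Consequently,
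\begin{equation}\label{pt}
|\partial^\nu g^b|+|\partial^\nu p^b|\le C(1+\mu*|\beta^b|)\le C(\log T)^{1/2}\qquad\text{for }|y|\le5T .
\end{equation}

Let $f=f^a+\delta'g^b$ and $t_*\in[t_0/2,t_0]$. Up to the time $t_*$ the solution is exactly $W^a$, so $U(t_*)=0$ in $\Omega$. The past forcing depends only on $a$, and continuously so. The future forcing depends only on $b$.

\emph{The size of the solution.} Put $U^0=W^a+\delta'p^b$. Its residual is
\[
F=\delta'\mc B(V^a,p^b)+\delta'^2Q(p^b,p^b).
\]
By \eqref{pt}, the derivatives of $f$ and $U^0$ are $O(\delta)$, and
\[
|\partial^\nu F|\le C\delta\delta'(1+\mu*|\beta^b|),\qquad \|F\|_{k,\infty}\le C\delta^2 .
\]
So Lemma \ref{exp} applies. The function $\mc IF$ vanishes for $|y|\ge5T$. Write $S(t)=K_t*(1-\Delta)^2$. From \eqref{ker} and the second inequality in \eqref{adm} we get
\[
\|\mc IF\|_{k,\infty}\le C\delta\delta'T^{3/2}\le C\delta .
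\]
Also $\|R\|_{k,\infty}\le C\delta^2T^{4/3}\le C\delta$. The time derivatives of $U$ are bounded by means of \eqref{SW}. Thus $f\in\mc F(T,C\delta)$, and we again remove the factor $C$ by renaming $\delta$.

\emph{The echo.} Let $J(a,b)=(U(T),\psi(T))$. This is a weighted average of $\zeta(T)$ over a disc of radius $1/4$ contained in $\Omega$. As $\mc L$ is skew-symmetric and $W^a(T)=0$ in $\Omega$,
\[
J(a,b)=J_0(b)-\delta'\int_{t_0}^T\bigl(\mc B(V^a,p^b),\psi\bigr)\,dt+(R(T),\psi(T)),
\]
where $J_0(b)=\delta'(p^b(T),\psi(T))-\delta'^2\int_{t_0}^T(Q(p^b,p^b),\psi)\,dt$ does not depend on $a$. By \eqref{ker}, $\|\psi(t)\|_{L^1}\le CT^{1/2}$. So replacing $V^a$ by $\delta\sum a_jw_j$ changes $J$ by $O(\delta^3T^{3/2})$. By \eqref{cut} and \eqref{neg}, we may then replace $p^b$ by $\beta^b$ and integrate over all $t\in\R$, at the cost of $O(\delta^2)$. With Lemma \ref{exp}, this gives
\begin{equation}\label{echo2}
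J(a,b)=J_0(b)+\delta\delta'\,a\cdot\Gamma b+O\bigl(\delta^2+\min(\delta^2T^{4/3},\,\delta^3T^3)\bigr).
\end{equation}

Now let $(Z,\Psi)$ be a truncation of size $N\le cT^2$. By Lemmas \ref{gam} and \ref{flat}, Lemma \ref{coll} applies to $a\mapsto Z(f^a)$, the set $\mc A$, and a constant multiple of $T^{1/2}\Gamma$. We obtain $a,a',b$ with
\[
Z(f^a)=Z(f^{a'}),\qquad (a-a')\cdot\Gamma b\ge cMT^{-1/2}\ge cT^{3/2}.
\]
The corresponding solutions $U,U'$ give the same arguments to $\Psi$. However, by \eqref{echo2},
\[
C\|U(T)-U'(T)\|_{L^2(|y-y_0|<1/4)}\ge c\,\delta\delta'T^{3/2}-C\delta^2T^{4/3}\ge c\,\delta^2T^{3/2}(\log T)^{-1/2}
\]
for $T$ large. The error for one of the two solutions is at least half of their difference. \qed

\medskip
If $s\ge5$, then \eqref{ker} shows that, for every $f\in\mc F$, the solution of the linearized equations differs from $U$ by $\|\mc IQ(U,U)\|_\infty\le C\delta^2T^{3/2}$. So, up to a factor $(\log T)^{1/2}$, no truncation of size $cT^2$ improves on the bound obtained by ignoring the nonlinearity.

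The proof also covers the planar isentropic Euler equations with adiabatic exponent $\gamma>1$. In the usual symmetric variables the factor $\frac12$ in $Q$ becomes $(\gamma-1)/2$, which does not affect \eqref{born}. In the steady vortex, the perturbation of the enthalpy takes the place of $\eta$.

\section{Galerkin approximation and random data}
\subsection{The Galerkin method on an enlarged domain}
We show that the exponent $2$ in Theorem \ref{t2} cannot be raised when the data are arbitrarily smooth. Return to the coordinates $x$ and the interval $[0,T]$. Then \eqref{SW} has the form \eqref{gen}, with symmetric matrices $A_l(U)$ that are affine in $U$. For $f\in\mc F$ and $\delta$ small, $U$ vanishes for $|x|\ge5T$. We regard it as a function on a torus of side $12T$.

Let $S_h$ be the $\R^3$-valued periodic tensor-product splines of degree $s-1$ and class $C^{s-2}$ on a uniform mesh of size $h$. We seek $U_h:[0,T]\to S_h$, with $U_h(0)=0$, such that
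\begin{equation}\label{gal}
(U_{ht},\varphi)+\sum_l(A_l(U_h)\partial_lU_h,\varphi)=(f,\varphi)\qquad\forall\varphi\in S_h .
\end{equation}

\begin{proposition}
Let $s\ge4$, $T\ge C$, $\delta T\le1$ and $h\le cT^{-2/(s-3)}$. For $f\in\mc F$, \eqref{gal} has a solution on $[0,T]$, and $\max_t\|U-U_h\|_\infty\le C\delta h$. Consequently
\[
E(N)\le C\delta\,T^{-2/(s-3)}\qquad\text{for }N\ge CT^{2+4/(s-3)}.
\]
\end{proposition}
\begin{proof}
We follow the energy argument of \cite{ad}, keeping track of $T$. Let $P$ be the $L^2$ projection onto $S_h$, and put $\rho=U-PU$, $\theta=PU-U_h$. We have $\|U\|_s\le C\delta T$. The approximation properties of $S_h$ and the $L^\infty$ stability of $P$, cf. \cite{ddw}, give
\[
\|\rho\|+h\|\nabla\rho\|\le C\delta Th^s,\qquad \|\rho\|_\infty\le C\delta h^s,\qquad \|\nabla PU\|_\infty\le C\delta .
\]
For $\varphi\in S_h$,
\[
(\theta_t,\varphi)+\sum_l(A_l(U_h)\partial_l\theta,\varphi)=-\sum_l\bigl(A_l(U)\partial_l\rho+(A_l(U)-A_l(U_h))\partial_lPU,\ \varphi\bigr).
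\]
Take $\varphi=\theta$ and integrate by parts. As long as $\|\nabla\theta\|_\infty\le\delta$, we obtain $\frac d{dt}\|\theta\|\le C\delta\|\theta\|+C\delta Th^{s-1}$. Hence $\|\theta\|\le C\delta T^2h^{s-1}$. The inverse inequalities then give
\[
\|\nabla\theta\|_\infty\le C\delta T^2h^{s-3}\le\delta/2,\qquad \|\theta\|_\infty\le C\delta T^2h^{s-2}\le C\delta h .
\]
So the estimates hold up to $T$. Finally, the $3(12T/h)^2$ coefficients of $U_h(t_*)$ form the state of a truncation.
\end{proof}

\subsection{Random data}
In Theorems \ref{t1} and \ref{t2} the second wave is chosen to suit the truncation. If the two waves are independent the echo is weaker, but it still cannot be predicted with little storage. The next result applies in particular to boundary conditions fitted to a statistical ensemble. In one dimension we put $\delta'=\delta$ and $\mc A=[-1,1]^M$.

\begin{proposition}
Consider the data constructed in the proof of Theorem \ref{t1}{\rm(ii)} or of Theorem \ref{t2}, with $T\ge C$ and $\delta\le T^{-3}$. Let $a$ and $b$ be independent and uniformly distributed on $\{\pm1\}^M$ and $\{\pm1\}^M\cap\mc A$, respectively. Then every truncation with $N\le M/4$ bits, deterministic or randomized, has root mean square error at least $c\,\delta\delta'T^{1/2}$ in the maximum norm. This is the order of the echo term itself.
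\end{proposition}
\begin{proof}
By conditioning on the random choices of the truncation, we may assume it deterministic. In one dimension put $J=\ell_iU(0,T)$, $J_0=0$, and let $\Gamma$ be $\gamma$ times the identity. In both cases \eqref{echo1} or \eqref{echo2} gives
\[
J=J_0(b)+\delta\delta'\,a\cdot\Gamma b+O(\delta^2),
\]
and all singular values of $\Gamma$ are comparable to $(T/M)^{1/2}$. In particular, $a\cdot\Gamma b$ has root mean square comparable to $T^{1/2}$.

The prediction of $J$ is a function of $Z$ and $b$. The best such predictor of $a\cdot\Gamma b$ in mean square is $\bar a\cdot\Gamma b$, where $\bar a=\E(a\,|\,Z)$. A random sign with mean $\lambda$ has entropy at most $\log2-\lambda^2/2$. By subadditivity of the conditional entropy $H$,
\[
(M-N)\log2\le H(a\,|\,Z)\le M\log2-\tfrac12\E|\bar a|^2 .
\]
Hence $\E|a-\bar a|^2\ge M-2N\log2\ge M/2$.

For a fixed $z$ and unconditioned random signs $b$, the second moment of $z\cdot b$ is $|z|^2$ and the fourth is at most $3|z|^4$. By the Cauchy--Schwarz inequality, conditioning on $b\in\mc A$ leaves a second moment of at least $(1-\sqrt{3/10})|z|^2$. Taking $z=\Gamma^{\mathsf T}(a-\bar a)$, we find that $\E((a-\bar a)\cdot\Gamma b)^2\ge cT$. The term $O(\delta^2)$ is negligible for $T$ large.
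\end{proof}

\end{document}
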